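# Contraction groups, entropy and scale for endomorphisms of locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bywaters, Glöckner and Tornier proved the decomposition $\operatorname{con}(\alpha,H)=\operatorname{con}(\alpha)H$ for endomorphisms of totally disconnected locally compact groups. We determine exactly which endomorphisms of arbitrary locally compact groups satisfy it for all compact invariant $H$. The only obstruction is a subquotient which is a full shift over a connected compact Lie group. We also prove the Addition Theorem for topological entropy for all endomorphisms of all locally compact groups, and give an exact formula for the scale of an extension.

## 1. Introduction

Groups are Hausdorff and homomorphisms are continuous. We write $G^\circ$ for the identity component, and t.d.l.c. for "totally disconnected and locally compact". Throughout, $\alpha$ is an endomorphism of a topological group $G$. A subgroup $H$ is *invariant* if $\alpha(H)\subseteq H$, and *stable* if $\alpha(H)=H$. For $A\subseteq G$ put
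$$A_{[n]}=A\cap\alpha^{-1}(A)\cap\dots\cap\alpha^{-n}(A).$$
We use the same notation for induced endomorphisms of subgroups and quotients.

A *half-orbit* is a sequence $(x_n)_{n\in I}$ with $\alpha(x_n)=x_{n+1}$, where $I=\{n\ge n_0\}$ (*forward*) or $I=\{n\le n_0\}$ (*backward*). Limits are taken as $|n|\to\infty$. A sequence *converges modulo* a closed subgroup $H$ if $x_nH\to H$ in $G/H$.

The set $\operatorname{con}(\alpha,H)$ consists of the initial terms of the forward half-orbits converging modulo $H$. The set $\operatorname{con}^-(\alpha,H)$ consists of the final terms of the backward ones. For $H=\{e\}$ we write $\operatorname{con}(\alpha)$ and $\operatorname{con}^-(\alpha)$.

An *$H$-modification* of $(x_n)_{n\in I}$ is a half-orbit $(y_n)$, indexed by a half-line contained in $I$, with $y_n\in x_nH$. We say that $H$ has *forward* (*backward*) *lifting* if every forward (backward) half-orbit converging modulo $H$ has an $H$-modification converging to $e$.

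If $G$ is locally compact with left Haar measure $\mu_G$, the *topological entropy* of $\alpha$ is
$$h(\alpha)=\sup_U\,\limsup_{n\to\infty}-\tfrac1n\log\mu_G(U_{[n]}),$$
where $U$ runs over the compact identity neighbourhoods.

If $G$ is t.d.l.c., the *scale* $s(\alpha)$ is the minimum of $|\alpha(U):\alpha(U)\cap U|$ over compact open subgroups $U$. The subgroups attaining it are the *tidy* subgroups, and their intersection is $\operatorname{nub}(\alpha)$ [W].

### The best previous results

**Contraction groups.** Let $G$ be t.d.l.c. and $H$ closed and invariant. Bywaters, Glöckner and Tornier [BGT, Theorems A and B] proved that $H$ has backward lifting, and that $\operatorname{con}(\alpha,H)=\operatorname{con}(\alpha)H$ if $H$ is stable or compact. This extended [BW, J1].

Beyond t.d.l.c. groups, the results known to me concern automorphisms and compact $H$.

- Hazod and Siebert [HS] proved the decomposition for Lie groups.
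- Raja and Shah [RS, Theorem 4.2] proved it when $G^\circ$ has arbitrarily small compact normal stable subgroups with Lie quotients.
- Jaworski [J2] showed that for compact $G$ it holds for all closed stable $H$ if and only if $G$ has arbitrarily small closed normal stable subgroups with finite-dimensional quotients.

**Entropy.** Let $H$ also be normal, and let $\bar\alpha$ be the induced endomorphism of $G/H$. The formula $h(\alpha)=h(\alpha|_H)+h(\bar\alpha)$ is classical for compact groups, going back to Yuzvinskii and Bowen [B].

For t.d.l.c. groups, Giordano Bruno and Virili [GV, Theorem 1.2] proved it when $H$ is stable and contains $\ker\alpha$. Other special cases appear in [BGT, CG, DGR]. The general case is stated as an open problem in [CG, DGR], even for abelian groups.

**Scale.** By [BGT, Theorem C], $s(\alpha|_H)s(\bar\alpha)$ divides $s(\alpha)$. Equality is proved there when $H$ is stable and lies in the anti-parabolic subgroup.

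### New results

Say that $(G,\alpha)$ *contains a connected shift* if there are a compact invariant subgroup $P$, a nontrivial compact connected Lie group $S$, and a homomorphism $\phi:P\to S$ such that
$$(\phi\alpha^n)_{n\ge0}:P\to S^{\mathbb N_0}$$
is surjective.

**Theorem 1.** *For an endomorphism $\alpha$ of a locally compact group $G$, the following are equivalent.*

- (a) *$\operatorname{con}(\alpha,K)=\operatorname{con}(\alpha)K$ for every compact stable subgroup $K$.*
- (b) *Every compact stable subgroup has backward lifting.*
- (c) *$(G,\alpha)$ contains no connected shift.*
- (d) *Every closed invariant subgroup $H$ such that $H^\circ$ is compact or normal in $G^\circ$ has forward and backward lifting.*

*These conditions hold if $G$ is finite-dimensional, and also if $h(\alpha)<\infty$.*

For totally disconnected $H$, no hypothesis on the ambient group is needed.

**Theorem 2.** *In any topological group, every closed invariant t.d.l.c. subgroup has forward and backward lifting.*

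**Corollary 3.** *Let $H$ be as in Theorem 2, or as in Theorem 1(d) with the conditions of that theorem satisfied. Let $H^-$ be the set of final terms of backward half-orbits in $H$. Then*
$$\operatorname{con}(\alpha,H)=\bigcup_{n\ge0}\alpha^{-n}\big(\operatorname{con}(\alpha)H\big),\qquad \operatorname{con}^-(\alpha,H)=\operatorname{con}^-(\alpha)H^-.$$
*Moreover, $\operatorname{con}(\alpha,H)=\operatorname{con}(\alpha)H$ whenever*
$$H=\operatorname{con}(\alpha|_H)\,\alpha(H).\tag{$*$}$$
*Condition $(*)$ holds if $H$ is stable or compact.*

Theorems A and B of [BGT] are thus contained in the zero-dimensional case. (For non-stable $H$, the factor $H$ in the set formula of Theorem B must be read as $H^-$; consider $G=H=\mathbb Z$ and $\alpha(x)=2x$.) Section 4 shows that $(*)$ is the optimal hypothesis on $\alpha|_H$, and that the hypothesis on $H^\circ$ cannot be dropped.

**Theorem 4 (Addition Theorem).** *For every endomorphism $\alpha$ of a locally compact group $G$ and every closed normal invariant subgroup $H$,*
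$$h(\alpha)=h(\alpha|_H)+h(\bar\alpha).$$

**Theorem 5.** *Let $G$ be t.d.l.c., let $H$ be closed, normal and invariant, and let $q:G\to G/H$ be the quotient map. Then $q(\operatorname{nub}\alpha)\subseteq\operatorname{nub}\bar\alpha$. Let $\eta$ be the topological entropy of the map induced by $\bar\alpha$ on the compact space $\operatorname{nub}(\bar\alpha)/q(\operatorname{nub}\alpha)$. Then $\exp\eta$ is a positive integer and*
$$s(\alpha)=s(\alpha|_H)\,s(\bar\alpha)\,\exp\eta .$$
*Furthermore, the following are equivalent:*

- (i) *$s(\alpha)=s(\alpha|_H)s(\bar\alpha)$;*
- (ii) *$q(\operatorname{nub}\alpha)=\operatorname{nub}\bar\alpha$;*
- (iii) *$q$ maps every tidy subgroup to a tidy subgroup.*

Only Theorem 5 uses results from [BGT].

## 2. Shadowing and the proof of Theorem 2

In this section $G$ is any topological group. We first record an observation.

**(E)** If $H$ is stable, every $H$-modification $(y_n)$ of $(x_n)_{n\in I}$ extends to one indexed by all of $I$.

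Indeed, $(x_n^{-1}y_n)$ is a half-orbit in $H$, and it can be extended inside $H$ by taking images or preimages.

**Lemma 2.1** (compare [BGT, §2]). *Let $(x_n)$ be a half-orbit converging modulo a compact subgroup $K$. Its set $\Omega$ of cluster points is a compact subset of $K$ with $\alpha(\Omega)=\Omega$. It converges modulo a closed subgroup $L$ if and only if $\Omega\subseteq L$. In particular, it converges modulo the closed subgroup generated by $\Omega$, which is compact and stable.*

*Proof.* Every open set containing $K$ contains $VK$ for some identity neighbourhood $V$, hence almost all $x_n$. So $K\cup\{x_n\}$ is compact.

Thus $\Omega$ is the intersection of the decreasing compact sets $\overline{\{x_n:|n|\ge m\}}$. This gives $\alpha(\Omega)=\Omega$, and shows that every open set containing $\Omega$ contains almost all $x_n$. Hence $\Omega\subseteq L$ implies convergence modulo $L$. The converse holds because $G/L$ is Hausdorff. ∎

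The next lemma adapts Willis's tidying-above argument [W]. That argument is used to correct orbits in [BW, BGT], and Peng [P] used it to prove shadowing for endomorphisms of t.d.l.c. groups. We need a version in which $K$ need not be open, invariant or totally disconnected.

**Lemma 2.2.** *Let $K\le G$ be compact, with $K_{[1]}$ open in $K$. Then $K$ has an open subgroup $W$ with the following property. For every sequence $(z_n)_{n\in I}$ in $G$, indexed by a half-line and satisfying $\alpha(z_n)\in z_{n+1}W$, there is a half-orbit $(y_n)_{n\in I}$ with $y_n\in z_nW$.*

*Proof.* By induction, each $K_{[j]}$ is open in $K$. The map $\alpha$ induces injections of finite coset spaces
$$K_{[j+1]}/K_{[j+2]}\hookrightarrow K_{[j]}/K_{[j+1]}.\tag{1}$$
Choose $m$ such that they are bijective for $j\ge m$, and put $W=K_{[m]}$. Then $W_{[j]}=\alpha(W_{[j+1]})W_{[j+1]}$ for all $j\ge0$. Induction gives $W=\alpha(W_{[1]})W_{[j]}$. Taking inverses,
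$$W=W_{[j]}\,\alpha(W_{[1]})\qquad(j\ge0).$$

We claim that for each interval $[a,a+j]\subseteq I$ there is $y$ with $\alpha^i(y)\in z_{a+i}W$ for $0\le i\le j$. For $j=0$ take $y=z_a$.

Suppose $y'$ works for $[a+1,a+1+j]$. Since $\alpha(z_a)\in z_{a+1}W=y'W$, we can write $\alpha(z_a)=y'w\,\alpha(u)$ with $w\in W_{[j]}$ and $u\in W_{[1]}$. Then $y=z_au^{-1}$ satisfies $\alpha(y)=y'w$, so it works for $[a,a+1+j]$.

This proves the claim. Compactness of $\prod_{n\in I} z_nW$ finishes the proof. ∎

Call a closed invariant subgroup $H$ *reducible* if, for every identity neighbourhood $U$, each half-orbit converging modulo $H$ has an $H$-modification converging modulo a compact subgroup contained in $H\cap U$.

**Lemma 2.3.** *If $H$ and all its compact stable subgroups are reducible, then $H$ has forward and backward lifting.*

*Proof.* Since $H$ is reducible, it suffices to treat a half-orbit $x=(x_n)_{n\in I}$ converging modulo a compact subgroup $K\le H$.

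For closed $L\le K$, let $\mathcal O(L)\le L^I$ be the compact group of half-orbits in $L$ indexed by $I$. Consider the pairs $(L,Y)$, where $L\le K$ is closed and $Y\subseteq x\mathcal O(K)$ is a left coset of $\mathcal O(L)$ whose elements converge modulo $L$. One such pair is $(K,x\mathcal O(K))$. Order the pairs by inclusion in both coordinates.

A chain $(L_i,Y_i)$ has the lower bound $(\bigcap L_i,\bigcap Y_i)$. Indeed, $\bigcap Y_i$ is nonempty by compactness, so it is a coset of $\mathcal O(\bigcap L_i)$. Its elements converge modulo $\bigcap L_i$ by Lemma 2.1.

By Zorn's lemma there is a minimal pair $(L,y\mathcal O(L))$. By minimality and Lemma 2.1, $L$ is the closed subgroup generated by the cluster points of $y$. So $L$ is stable.

Suppose $L\neq\{e\}$. Since $L$ is reducible, $y$ has an $L$-modification $y'$ converging modulo a proper closed subgroup $L'$ of $L$. By (E) we may assume $y'\in y\mathcal O(L)$. Then $(L',y'\mathcal O(L'))$ contradicts minimality. Hence $L=\{e\}$ and $y_n\to e$. ∎

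**Proof of Theorem 2.** By Lemma 2.3 it suffices to show that every closed invariant t.d.l.c. subgroup $H$ is reducible.

Given $U$, choose a compact open subgroup $K$ of $H$ inside $U$. Then $K_{[1]}$ is open in $K$. Let $W$ be given by Lemma 2.2, and choose an identity neighbourhood $V$ of $G$ with
$$H\cap V^{-1}V\subseteq W,\qquad H\cap V^{-1}\alpha(V)\subseteq W.$$

Let $(x_n)$ be a half-orbit converging modulo $H$, and pick $z_n\in x_nH\cap V$ for large $|n|$. The second inclusion gives $\alpha(z_n)\in z_{n+1}W$.

For each identity neighbourhood $V'\subseteq V$ we eventually have $z_n\in V'H$, and then $z_n\in V'W$ by the first inclusion. So $(z_n)$ converges modulo $W$. Lemma 2.2 now gives an $H$-modification $y_n\in z_nW$, which also converges modulo $W$. ∎

## 3. Groups with a connected component

Now let $G$ be locally compact. Call a compact subgroup $N$ *co-Lie* if it is normal in an open subgroup $G'$ such that $G'/N$ is a Lie group. We use the following standard facts [MZ, HR].

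- Every identity neighbourhood contains a co-Lie subgroup (Gleason–Yamabe).
- A locally compact group with an injective homomorphism into a Lie group is a Lie group.
- A quotient homomorphism of locally compact groups with compact kernel is a closed map, and maps the identity component onto the identity component.

Call $\alpha$ *tame* if every identity neighbourhood contains a co-Lie subgroup $N$ such that $N^\circ$ is invariant. We show that tameness implies lifting, and that a connected shift is the only obstruction to tameness.

### 3.1. A lemma on Lie algebras

Write $*$ for the Baker–Campbell–Hausdorff product, defined near $0$.

**Lemma 3.1.** *Let $b$ be an endomorphism of a finite-dimensional real Lie algebra $\mathfrak l$. Let $\mathfrak s$ be a $b$-invariant subalgebra which acts on $\mathfrak l/\mathfrak s$ skew-symmetrically for some inner product. Let $(X_n)$, indexed by a half-line, satisfy $X_n\to0$ and $(-X_{n+1})*bX_n\in\mathfrak s$ for large $|n|$. Then there is a sequence $Y_n\to0$ such that, for large $|n|$,*
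$$bY_n=Y_{n+1}\quad\text{and}\quad(-X_n)*Y_n\in\mathfrak s .$$

*Proof.* For a subspace $\mathfrak v$, let $\mathcal N(\mathfrak v)$ be the set of null sequences in $\mathfrak v$, where two sequences are identified if they eventually agree. For a Lie algebra this is a group under $*$, and Lie algebra homomorphisms induce group homomorphisms.

The formula $(\tau Z)_n=bZ_{n-1}$ defines an endomorphism $\tau$ of $\mathcal N(\mathfrak l)$ which maps $\mathcal N(\mathfrak s)$ into itself. By hypothesis it maps the coset $X\mathcal N(\mathfrak s)$ into itself. We must find a fixed point in this coset.

*Reduction to an automorphism.* Choose $d$ with $b^{d+1}\mathfrak l=b^d\mathfrak l=:\mathfrak l'$. The element $X'=\tau^dX$ lies in our coset and in $\mathcal N(\mathfrak l')$, and $X'^{-1}\tau(X')\in\mathcal N(\mathfrak s\cap\mathfrak l')$. Also, $\mathfrak l'/(\mathfrak s\cap\mathfrak l')$ embeds in $\mathfrak l/\mathfrak s$ as a module over $\mathfrak s\cap\mathfrak l'$. So we may assume that $b$ is an automorphism, and then $b\mathfrak s=\mathfrak s$.

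*An invariant complement.* We use the classical Killing form construction for Riemannian homogeneous spaces. Put
$$\mathfrak n=\{Z\in\mathfrak s:[Z,\mathfrak l]\subseteq\mathfrak s\}.$$
This subspace is $b$-stable. To see that it is an ideal, pull the inner product back to $\mathfrak l$, fix $Z\in\mathfrak n$, and consider
$$T(A,B,C)=\langle[[Z,A],B],C\rangle .$$
This form is skew in $B,C$, because $[Z,A]\in\mathfrak s$. It is symmetric in $A,B$, because $[[Z,A],B]-[[Z,B],A]=[Z,[A,B]]\in\mathfrak s$. A trilinear form with these two symmetries vanishes. Hence $[Z,A]\in\mathfrak n$.

Let bars denote images modulo $\mathfrak n$. The algebra $\bar{\mathfrak s}$ acts faithfully and skew-symmetrically on $\bar{\mathfrak l}/\bar{\mathfrak s}$. It therefore embeds in an orthogonal Lie algebra, so it also acts skew-symmetrically on itself for some inner product. It follows that the Killing form of $\bar{\mathfrak l}$ is negative definite on $\bar{\mathfrak s}$. Its orthogonal space $\mathfrak m=\bar{\mathfrak s}^{\perp}$ is thus a $\bar b$-stable vector space complement of $\bar{\mathfrak s}$.

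*The fixed point.* Apply the inverse function theorem to $\mathfrak m\times\bar{\mathfrak s}\ni(M,Z)\mapsto M*Z$. It shows that $\bar X\mathcal N(\bar{\mathfrak s})$ contains exactly one element $M$ of $\mathcal N(\mathfrak m)$. By uniqueness, $\bar bM_n=M_{n+1}$ for large $|n|$.

Let $E\subseteq\mathfrak l$ be the spectral subspace of $b$ for the eigenvalues of modulus $<1$ in the forward case, and $>1$ in the backward case. It maps onto the corresponding subspace for $\bar b$. The latter contains $M_n$ for large $|n|$, since $M_n\to0$.

For one large $|k|$, lift $M_k$ to $Y_k\in E$ and put $Y_n=b^{n-k}Y_k$. Then $Y\in\mathcal N(\mathfrak l)$ is fixed by $\tau$, and $\bar Y=M$. As $\mathfrak n\subseteq\mathfrak s$, we get $Y\in X\mathcal N(\mathfrak s)$. ∎

### 3.2. Tameness implies lifting

**Proposition 3.2.** *If $\alpha$ is tame, then condition (d) of Theorem 1 holds.*

*Proof.* Compact stable subgroups satisfy the hypothesis in (d). So by Lemma 2.3 it suffices to show that every $H$ as in (d) is reducible.

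Given $U$, choose a co-Lie subgroup $N\subseteq U$ with $N^\circ$ invariant. Let $p:G'\to L=G'/N$ be the associated Lie quotient, with Lie algebra $\mathfrak l$. Put $\lambda=\log\circ\,p$, defined near $e$.

*Step 1: $\alpha$ induces an endomorphism of $\mathfrak l$.* Consider the open subgroup $G''=G'\cap\alpha^{-1}(G')$. The homomorphism $p\alpha:G''\to L$ kills $N^\circ$. Hence $p\alpha(N\cap G'')$ is a profinite subgroup of a Lie group, and is finite. Therefore $N_{[1]}$ is open in $N$.

The group $N_{[1]}$ is the kernel of $(p,p\alpha):G''\to L^2$, so $G''/N_{[1]}$ is a Lie group. Let $f_0,f_1:G''/N_{[1]}\to L$ be induced by $p$ and $p\alpha$. Since $f_0$ is open with finite kernel, $df_0$ is an isomorphism. The Lie algebra endomorphism $b=df_1\circ(df_0)^{-1}$ satisfies
$$\lambda(\alpha(g))=b\lambda(g)\quad\text{for all $g$ near $e$.}\tag{2}$$

*Step 2: the subalgebra.* The subgroup $S=p(H\cap G')$ is closed. The map $p:H\cap G'\to S$ is closed, hence a quotient homomorphism, hence open. So $\lambda$ maps small identity neighbourhoods of $H$ onto neighbourhoods of $0$ in the Lie algebra $\mathfrak s$ of $S$. By (2), $b\mathfrak s\subseteq\mathfrak s$.

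The group $S^\circ=p(H^\circ)$ is compact or normal in $L^\circ=p(G^\circ)$. In the first case it preserves an inner product on $\mathfrak l/\mathfrak s$, and in the second it acts trivially there. So Lemma 3.1 applies to $(\mathfrak l,\mathfrak s,b)$.

*Step 3: correction in the Lie directions.* Put $K=N\cap H$. Then $K_{[1]}=N_{[1]}\cap H$ is open in $K$. Let $W\le K$ be given by Lemma 2.2.

Choose an identity neighbourhood $O$ so small that (2) holds on $O$ and
$$\lambda(g^{-1}g')=(-\lambda(g))*\lambda(g')\ \ (g,g'\in O),\qquad\lambda(O\cap H)\subseteq\mathfrak s,\qquad O\cap K\subseteq W.$$
Choose a symmetric identity neighbourhood $V$ with $V^2\alpha(V^2)\subseteq O$.

Let $(x_n)$ be a half-orbit converging modulo $H$. Since $\mathfrak l$ is first countable, we can choose $v_n\in x_nH\cap V$ for large $|n|$ so that $X_n=\lambda(v_n)\to0$. Then $v_{n+1}^{-1}\alpha(v_n)\in O\cap H$, whence $(-X_{n+1})*bX_n\in\mathfrak s$.

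Let $(Y_n)$ be given by Lemma 3.1. The elements $(-X_n)*Y_n$ tend to $0$ in $\mathfrak s$. So for large $|n|$ they equal $\lambda(h_n)$ with $h_n\in H\cap V$. Then $z_n=v_nh_n\in x_nH\cap V^2$ satisfies $\lambda(z_n)=Y_n$ for large $|n|$.

*Step 4: correction inside $K$.* By (2), for large $|n|$ we have $p(\alpha(z_n))=\exp(bY_n)=p(z_{n+1})$. Hence
$$z_{n+1}^{-1}\alpha(z_n)\in N\cap H\cap O\subseteq W.$$
Lemma 2.2 gives a half-orbit $y_n\in z_nW\subseteq x_nH$. It converges modulo $H$. It also converges modulo $N$, since $p(y_n)=\exp Y_n\to e$. By Lemma 2.1 it converges modulo $K\subseteq H\cap U$. ∎

### 3.3. The obstruction to tameness

**Proposition 3.3.** *If $(G,\alpha)$ contains no connected shift, then $\alpha$ is tame.*

*Proof.* Let $N$ be any co-Lie subgroup, with Lie quotient $p:G'\to L$. Each $N_{[j]}$ is co-Lie, being the kernel of $(p,p\alpha,\dots,p\alpha^j)$ on the open subgroup $G'_{[j]}$. Since $\alpha(N_{[j+1]}^\circ)\subseteq N_{[j]}^\circ$, it suffices to find $j$ with $N_{[j]}^\circ=N_{[j+1]}^\circ$. Here $N_{[j]}^\circ$ means $(N_{[j]})^\circ$.

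*Step 1: $N^\circ$ lies in a compact connected invariant subgroup $C$.* As $N^\circ$ is normal in $G^\circ$, the recursion
$$C_0=N^\circ,\qquad C_{i+1}=N^\circ\alpha(C_i)$$
defines an increasing sequence of compact connected subgroups. By dimension, $p(C_{i+1})=p(C_i)$ for some $i$. The connected space $C_{i+1}/C_i$ is then a coset space of the profinite group $(N\cap C_{i+1})/N^\circ$, so it is a point. Take $C=C_i$.

Put $P=\bigcap_i\alpha^i(C)$. This subgroup is compact, connected and stable.

*Step 2: if $R$ is a closed normal subgroup of $P$ with Lie quotient, then $\dim P/R_{[j]}$ is bounded in $j$.* A compact connected Lie group maps with finite kernel onto a finite product of circles and simple groups. Let $\phi_1,\dots,\phi_r$ be the resulting maps from $P$ onto the factors, for the group $P/R$. Then
$$\dim P/R_{[j]}\le\sum_k\dim P/(\ker\phi_k)_{[j]}.$$
So we may assume that $R=\ker\phi$, where $\phi:P\to S$ is onto and $S$ is a circle or a compact connected simple Lie group. Every proper closed normal subgroup of $S$ is finite.

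If all the maps $(\phi,\phi\alpha,\dots,\phi\alpha^j):P\to S^{j+1}$ were onto, compactness would give a connected shift. Let $j\ge1$ be least such that this map is not onto. Then $\phi\alpha^j(R_{[j-1]})\ne S$. This closed subgroup is normal because $\phi\alpha^j$ is onto, so it is finite.

Hence $R_{[j-1]}^\circ=R_{[j]}^\circ$. This group is invariant, and so lies in every $R_{[i]}$. For $i\geq j$, the compact Lie group $R_{[j]}/R_{[i]}$ is therefore profinite, hence finite. Thus $\dim P/R_{[i]}=\dim P/R_{[j]}$.

*Step 3: conclusion.* Put $M=N\cap C$ and $d_j=\dim C/M_{[j]}$. Since $N^\circ\subseteq C$, we have $M_{[j]}^\circ=N_{[j]}^\circ$. Suppose that these groups decrease strictly. Then $d_{j+1}>d_j$, so $d_j\ge j$ for all $j$.

By Step 2 with $R=P\cap N$, the images of $P$ in the groups $C/M_{[j]}$ have dimension at most some constant $D$. Fix $j>D$. Closed subgroups of the compact Lie group $C/M_{[j]}$ satisfy the descending chain condition. So there is $m$ such that $\alpha^i(C)$ and $P$ have the same image in this group for all $i\ge m$.

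For $i\ge m$, the homomorphism $x\mapsto\alpha^i(x)M_{[j]}$ on $C$ therefore has image of dimension at most $D$. Since
$$M_{[m+kj]}=M_{[m]}\cap\bigcap_{l=0}^{k-1}\alpha^{-(m+lj)}(M_{[j]}),$$
we obtain $m+kj\le d_{m+kj}\le d_m+kD$ for all $k$. This contradicts $j>D$. ∎

## 4. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Propositions 3.3 and 3.2 give (c)⇒(d). Clearly (d)⇒(b), and (d)⇒(a) follows from (E).

Suppose that $(P,S,\phi)$ is a connected shift. We show that (a) and (b) both fail. For automorphisms of compact groups, the failure of (a) was discovered by Jaworski [J2].

Choose an embedding $\gamma:\mathbb R/\mathbb Z\to S$, and put $s_n=\gamma(\sqrt{|n|})$ for $n\in\mathbb Z$. Then $s_n^{-1}s_{n+1}\to e$, but $(s_n)$ converges in neither direction. Every finite segment of $(s_n)$ is the image under $\phi$ of an orbit segment in $P$. By compactness there is $(x_n)_{n\in\mathbb Z}$ in $P$ with $\alpha(x_n)=x_{n+1}$ and $\phi(x_n)=s_n$.

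Let $K\le P$ be the closed subgroup generated by the cluster points of both halves of this sequence. By Lemma 2.1, $K$ is stable and both halves converge modulo $K$. We have $\phi\alpha=\phi$ at each cluster point, and hence on $K$.

Let $(y_n)$ be a $K$-modification of either half. Then $\phi(x_n^{-1}y_n)$ is a constant $c$, so $\phi(y_n)=s_nc$ diverges. Thus (b) fails. Also $x_0\in\operatorname{con}(\alpha,K)\setminus\operatorname{con}(\alpha)K$, so (a) fails.

It remains to prove the last assertion. If $(P,S,\phi)$ is a connected shift, then $P$ has Lie quotients of unbounded dimension, so $G$ is infinite-dimensional.

For the entropy, let $F\subseteq S$ be finite and nonempty. Choose a compact identity neighbourhood $U$ with $\phi(P\cap UU^{-1})\cap F^{-1}F=\{e\}$. For each word in $F^{n+1}$, pick $x\in P$ such that $(\phi\alpha^i(x))_{0\le i\le n}$ is that word. The resulting translates $xU_{[n]}\subseteq PU$ are disjoint, so $h(\alpha)\ge\log|F|$. Hence $h(\alpha)=\infty$. ∎

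**Proof of Corollary 3.** The inclusions "$\supseteq$" in the two formulas are clear. Conversely, if $(y_n)$ is an $H$-modification of $(x_n)$ converging to $e$, then $x_n=y_nh_n$ for a half-orbit $(h_n)$ in $H$. In the backward case we can extend both factors to the whole index set by applying $\alpha$. This proves both formulas.

If $(*)$ holds, then $H=\operatorname{con}(\alpha|_H)\alpha^n(H)$ for every $n$. So $\alpha^n(x)\in\operatorname{con}(\alpha)H$ implies $\alpha^n(xh)\in\operatorname{con}(\alpha)$ for some $h\in H$. Then $xh\in\operatorname{con}(\alpha)$, as required.

Condition $(*)$ is trivial for stable $H$. If $H$ is compact, then $P=\bigcap_n\alpha^n(H)$ is compact and stable. Lemma 2.1 and the stable case give $H\subseteq\operatorname{con}(\alpha,P)=\operatorname{con}(\alpha)P$. Since $P\subseteq\alpha(H)$, condition $(*)$ follows. ∎

**Example 4.1 (condition $(*)$ is optimal).** Let $\beta$ be any endomorphism of a t.d.l.c. group $H$. Put $G=H\times H$ and $\alpha(x,y)=(y,\beta(y))$. The graph $\Gamma$ of $\beta$ is a closed invariant subgroup, and $(\Gamma,\alpha|_\Gamma)\cong(H,\beta)$. We have $\alpha(G)=\Gamma$, and
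$$\operatorname{con}(\alpha,\Gamma)=G,\qquad\operatorname{con}(\alpha)\Gamma=H\times\operatorname{con}(\beta)\beta(H).$$
So the decomposition holds in every ambient system containing $(H,\beta)$ if and only if $H=\operatorname{con}(\beta)\beta(H)$.

**Example 4.2 (a hypothesis on $H^\circ$ is needed).** Let $G=\mathrm{SL}_2(\mathbb R)$, let $H$ be the upper triangular subgroup, and let $\alpha$ be conjugation by a unipotent element $u\in H\setminus\{e\}$. Every $u$-orbit on the projective line $G/H$ converges to the point $H$, so $\operatorname{con}(\alpha,H)=G$. But the entries of $u^nxu^{-n}$ are polynomials in $n$, so $\operatorname{con}(\alpha)=\{e\}$.

## 5. The Addition Theorem

Let $H$ be a closed normal invariant subgroup of a locally compact group $G$, with quotient map $q:G\to Q=G/H$. Normalize left Haar measures so that Weil's formula holds:
$$\mu_G(A)=\int_Q\mu_H(H\cap x^{-1}A)\,d\mu_Q(xH)\qquad(A\subseteq G\text{ compact}).$$
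Define $\underline h$ like $h$, but with $\liminf$ in place of $\limsup$. Then $0\le\underline h\le h$.

**Lemma 5.1.** *Let $U$ be a compact identity neighbourhood in $G$.*

(i) *For all $n$,*
$$\mu_G(U_{[n]})\le\mu_Q\big((qU)_{[n]}\big)\;\mu_H\big((H\cap U^{-1}U)_{[n]}\big).$$

(ii) *For each real $t>\underline h(\alpha|_H)$ there are $c>0$ and a compact identity neighbourhood $W$ in $Q$ such that, for all $n$,*
$$\mu_G(U_{[n]})\ge c\,\exp(-tn)\,\mu_Q(W_{[n]}).$$

*Proof.* (i) We have $q(U_{[n]})\subseteq(qU)_{[n]}$. For $x\in U_{[n]}$ we have $H\cap x^{-1}U_{[n]}\subseteq(H\cap U^{-1}U)_{[n]}$. Apply Weil's formula.

(ii) We adapt Bowen's block argument [B, Theorem 17]. Translating back to the identity after each block replaces compactness of the space.

*One block.* Choose an open symmetric identity neighbourhood $O$ in $G$ with $O^2\subseteq U$. Choose a compact symmetric identity neighbourhood $V$ in $H$ with $V^2\subseteq O$.

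For $m\ge1$, let $F\subseteq U\cap H$ be maximal such that the sets $fV_{[m]}$, $f\in F$, are disjoint. Then
$$|F|\le\frac{\mu_H((U\cap H)V)}{\mu_H(V_{[m]})},\qquad U\cap H\subseteq FO_{[m]}.$$
By the choice of $t$, we can fix $m$ such that $r:=|F|\le\exp(tm)$. The compact set $U\setminus FO_{[m]}$ misses $H$. So there is an identity neighbourhood $T$ in $Q$ with
$$U\cap q^{-1}(T)\subseteq FO_{[m]}.\tag{3}$$

Call a set $A\subseteq G$ *$j$-small* if $A^{-1}A\subseteq U_{[j]}$. Suppose that $A$ is nonempty and $j$-small, and that $q\alpha^j(A^{-1}A)\subseteq T$. Fix $a\in A$. By (3), $A$ is the union of the $r$ sets
$$\{x\in A:\alpha^j(a^{-1}x)\in fO_{[m]}\},\qquad f\in F.$$
Each of them is $(j+m)$-small, because $O_{[m]}^{-1}O_{[m]}\subseteq U_{[m]}$.

*Iteration.* Choose a compact symmetric identity neighbourhood $B$ in $G$ with $B^4\subseteq U$ and $q(B^2)\subseteq T$. Put $W=q(B)$. Given $n$, let
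$$A=B^2\cap q^{-1}(W_{[n]}).$$
This set is $0$-small, and $q\alpha^j(A^{-1}A)\subseteq T$ for $0\le j\le n$.

Splitting successively at $j=0,m,2m,\dots$, we cover $A$ by at most $r^{\lceil n/m\rceil}$ sets which are $n$-small. Each lies in a left translate of $U_{[n]}$. Hence
$$\mu_G(A)\le\exp(t(n+m))\,\mu_G(U_{[n]}).$$

On the other hand, each point of $W_{[n]}$ has a preimage $x\in B$, and then $x(B\cap H)\subseteq A$. By Weil's formula,
$$\mu_G(A)\ge\mu_H(B\cap H)\,\mu_Q(W_{[n]}).$$
The last two inequalities prove (ii). ∎

**Proof of Theorem 4.** Apply Lemma 5.1(ii) with $H=G$. It gives $h(\alpha)\le t$ for every $t>\underline h(\alpha)$. So $h=\underline h$ for every endomorphism of every locally compact group.

For general $H$, part (ii) now gives $h(\alpha)\le h(\alpha|_H)+h(\bar\alpha)$. This inequality is trivial if $h(\alpha|_H)=\infty$.

The neighbourhoods $qU$ and $H\cap U^{-1}U$ can be made arbitrarily small simultaneously. So part (i) and superadditivity of $\liminf$ give $\underline h(\alpha)\ge\underline h(\alpha|_H)+\underline h(\bar\alpha)$. This is the reverse inequality. ∎

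## 6. The scale of an extension

Let $G$ be t.d.l.c. For a compact open subgroup $U$, put $U_-=\bigcap_nU_{[n]}$, and let $U_+$ be the set of final terms of backward half-orbits in $U$. We use the following published results.

- **(S1)** The intersection of two tidy subgroups is tidy [W, Proposition 12]. By compactness, every open set containing the nub therefore contains a tidy subgroup.
- **(S2)** For a closed invariant subgroup $H$, there is a tidy $U$ such that $U\cap H$ is tidy for $\alpha|_H$ [BGT, Theorem C(a)].
- **(S3)** The nub is compact and stable. It is the closure of the set of elements of $\operatorname{con}(\alpha)$ lying on a relatively compact two-sided orbit [BGT, §1 and Proposition 12.2(e)].
- **(S4)** A compact open subgroup $U$ is tidy if and only if $U=U_+U_-$ and $U\supseteq\operatorname{nub}(\alpha)$ [BGT, §1 and Proposition 9.4].

For a compact open subgroup $U$, put
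$$\varepsilon(U)=\lim_n|U:U_{[n]}|^{1/n}=\lim_n\mu_G(U_{[n]})^{-1/n}.$$
By (1), the indices
$$|U_{[n]}:U_{[n+1]}|=|\alpha(U_{[n]}):\alpha(U_{[n]})\cap U_{[n]}|$$
are non-increasing. So the limit exists and equals their eventual value.

In particular, $\varepsilon(U)$ is an integer and $\varepsilon(U)\ge s(\alpha)$, with equality if $U$ is tidy. Also $V\subseteq U$ implies $\varepsilon(V)\ge\varepsilon(U)$. We deduce that
$$\varepsilon(U)=s(\alpha)\iff U\supseteq\operatorname{nub}(\alpha).\tag{4}$$
Indeed, if equality holds then some $U_{[n]}$ is tidy. The converse follows from (S1) and monotonicity.

**Proof of Theorem 5.** Write $Q=G/H$, $\nu=\operatorname{nub}(\alpha)$ and $\bar\nu=\operatorname{nub}(\bar\alpha)$. By (S3), $q(\nu)\subseteq\bar\nu$. We also use $\varepsilon$ for compact open subgroups of $H$, $Q$ and $\bar\nu$, with the induced endomorphisms.

Fix $U$ as in (S2), and put
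$$r=s(\alpha|_H)=|U\cap H:U_{[1]}\cap H|.$$

*Step 1: for every tidy $V\subseteq U_{[1]}$,*
$$s(\alpha)=r\,\varepsilon(qV).\tag{5}$$
Lemma 5.1(i) gives $s(\alpha)=\varepsilon(V)\ge\varepsilon(V\cap H)\,\varepsilon(qV)\ge r\,\varepsilon(qV)$.

For the converse, consider the subgroup $A=U\cap q^{-1}((qV)_{[n]})$. For $j<n$, the map $\alpha^j$ sends $A\cap U_{[j]}$ into
$$U\cap HV=(U\cap H)V\subseteq(U\cap H)U_{[1]}.$$
The last set is a union of $r$ left cosets of $U_{[1]}$. Hence $|A\cap U_{[j]}:A\cap U_{[j+1]}|\le r$, and
$$|U:U_{[n]}|\le r^n\,|U:A|=r^n\,|qU:(qV)_{[n]}|.$$
Taking $n$th roots and letting $n\to\infty$ proves (5).

*Step 2: if a compact open subgroup $W$ of $Q$ lies in a tidy subgroup $T$, then*
$$\varepsilon(W)=s(\bar\alpha)\,\varepsilon(W\cap\bar\nu).\tag{6}$$
This is a version, for a single subgroup $W$, of the relation between entropy, scale and nub found in [GV].

Since $\bar\nu\subseteq T_{[n]}$, we have $|T_{[n]}:W_{[n]}|\ge|\bar\nu:\bar\nu\cap W_{[n]}|$. This gives "$\ge$".

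For the converse, fix $m\ge1$ and put $k=|\bar\nu:\bar\nu\cap W_{[m]}|$. The open set $\bar\nu W_{[m]}$ is a union of $k$ left cosets of $W_{[m]}$. By (S1) it contains a tidy subgroup $T'$. On $T'_{[lm]}$, the map
$$x\mapsto\big(\bar\alpha^{im}(x)W_{[m]}\big)_{0\le i<l}$$
takes at most $k^l$ values, and each fibre lies in a left coset of $W_{[lm]}$. So $\mu_Q(T'_{[lm]})\le k^l\mu_Q(W_{[lm]})$.

Letting $l\to\infty$ gives $\varepsilon(W)\le s(\bar\alpha)k^{1/m}$. Letting $m\to\infty$ proves (6).

*Step 3: the formula.* Fix a tidy subgroup $T$ of $Q$. Let $\mathcal V$ be the set of tidy subgroups of $G$ contained in $U_{[1]}\cap q^{-1}(T)$, which is an open set containing $\nu$. By (S1), $\mathcal V$ is a filter base with intersection $\nu$. By (5) and (6),
$$s(\alpha)=s(\alpha|_H)\,s(\bar\alpha)\,\varepsilon(qV\cap\bar\nu)\qquad(V\in\mathcal V).$$
In particular, the integer $\delta=\varepsilon(qV\cap\bar\nu)$ does not depend on $V\in\mathcal V$.

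By compactness, $\bigcap_{V\in\mathcal V}qV=q(\nu)$. Thus every open cover of $\bar\nu/q(\nu)$ is refined by the partition into left cosets of some $qV\cap\bar\nu$. The join of the first $n+1$ pullbacks of this partition is the partition into cosets of $(qV\cap\bar\nu)_{[n]}$. So each such partition has entropy $\log\delta$. Hence $\eta=\log\delta$.

*Step 4: the equivalences.* By (5) and (4), condition (i) holds if and only if $qV\supseteq\bar\nu$ for all $V\in\mathcal V$. This is equivalent to (ii), and it is implied by (iii).

Finally, assume (ii) and let $V$ be any tidy subgroup of $G$. Then $qV\supseteq\bar\nu$. Since $V=V_+V_-$ and $q(V_\pm)\subseteq(qV)_\pm$, we also have $qV=(qV)_+(qV)_-$. By (S4), $qV$ is tidy. ∎

By [BGT, Theorem D], $\operatorname{nub}(\bar\alpha)$ is trivial when $\operatorname{con}(\bar\alpha)$ is closed. The scale is therefore multiplicative in that case, with no further hypothesis on $H$.

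The correction term does occur. Let $G=\mathbb F_p((t))$, let $\alpha$ be multiplication by $t^{-1}$, and let $H=\mathbb F_p[t^{-1}]$. Then $s(\alpha)=p$ and $s(\alpha|_H)=s(\bar\alpha)=1$. Here $\operatorname{nub}(\alpha)$ is trivial, while $\operatorname{nub}(\bar\alpha)=G/H$ is the full shift on $p$ symbols, of entropy $\log p$.

## References

[B] R. Bowen, *Entropy for group endomorphisms and homogeneous spaces*, Trans. Amer. Math. Soc. 153 (1971), 401–414.

[BGT] T. P. Bywaters, H. Glöckner, S. Tornier, *Contraction groups and passage to subgroups and quotients for endomorphisms of totally disconnected locally compact groups*, Israel J. Math. 227 (2018); arXiv:1612.06958.

[BW] U. Baumgartner, G. A. Willis, *Contraction groups and scales of automorphisms of totally disconnected locally compact groups*, Israel J. Math. 142 (2004), 221–248.

[CG] I. Castellano, A. Giordano Bruno, *Topological entropy for locally linearly compact vector spaces*, Topology Appl. 252 (2019), 112–144.

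[DGR] D. Dikranjan, A. Giordano Bruno, F. G. Russo, *Finiteness of topological entropy for locally compact abelian groups*, Glasgow Math. J. 63 (2021); arXiv:1905.09516.

[GV] A. Giordano Bruno, S. Virili, *Topological entropy in totally disconnected locally compact groups*, Ergodic Theory Dynam. Systems 37 (2017), 2163–2186.

[HR] E. Hewitt, K. A. Ross, *Abstract Harmonic Analysis I*, 2nd ed., Springer, 1979.

[HS] W. Hazod, E. Siebert, *Automorphisms on a Lie group contracting modulo a compact subgroup and applications to semistable convolution semigroups*, J. Theoret. Probab. 1 (1988), 211–225.

[J1] W. Jaworski, *On contraction groups of automorphisms of totally disconnected locally compact groups*, Israel J. Math. 172 (2009), 1–8.

[J2] W. Jaworski, *Contraction groups, ergodicity, and distal properties of automorphisms of compact groups*, Illinois J. Math. 56 (2012), 1023–1084.

[MZ] D. Montgomery, L. Zippin, *Topological Transformation Groups*, Interscience, 1955.

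[P] D. Peng, *Shadowing and hyperbolicity for endomorphisms of locally compact groups*, arXiv:2606.27647.

[RS] C. R. E. Raja, R. Shah, *Some properties of distal actions on locally compact groups*, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1201.4287.

[W] G. A. Willis, *The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups*, Math. Ann. 361 (2015), 403–442.
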